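# Protecting grid states with an arbitrarily noisy ancilla

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grid codes are usually corrected with a two-level ancilla, whose decay spreads to the oscillators and limits the logical lifetime. Two-mode lattices are known to reduce the probability that a decay causes a logical error to order $1/\sqrt{\bar n}$, where $\bar n$ is the excitation number. In this work, we show that two modes suffice for exponential suppression, at any fixed ancilla lifetime. We first introduce a code with one very short stabilizer, and a correction cycle built from translations, controlled translations and measurements of a single ancilla. We then prove that the logical infidelity stays exponentially small in the energy of the data mode for exponentially many cycles. In terms of the total energy, the bound is $\exp(-c\sqrt{\bar n}/\log\bar n)$. The proof covers finite-energy states, weak photon loss and any number of ancilla faults. There is no threshold on the ancilla noise, provided that a controlled translation takes a time proportional to its length. Finally, we show that a fixed flip probability $p_0$ per gate still allows an infidelity of order $e^{-c/p_0}$.

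---

A harmonic oscillator has enough room to hold an error-corrected qubit on its own. The grid codes of Gottesman, Kitaev and Preskill (GKP) use this room to correct small translations in phase space [1]. They have been stabilized in microwave cavities and trapped ions [2,3] and operated beyond break-even [4]. In these experiments, a two-level ancilla extracts the syndrome through controlled translations. A flip of the ancilla during such a gate translates the oscillator by a large random amount, which in a single-mode code is a logical error about half of the time.

Royer, Singh and Girvin showed that multimode lattices ease this problem [5]. In their two-mode tesseract and $D_4$ codes, the translations caused by the ancilla run along an "isthmus" of correctable errors. Their classical model predicts that one decay becomes a logical error with probability of order $1/\sqrt{\bar n}$, and their simulations show about a sixfold gain over the square code. The estimate holds to first order in the decay rate, and the logical lifetime remains proportional to that of the ancilla.

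Several later works went further. Conference reports describe a qunaught mode used as an error flag [6] and a four-mode code that tolerates a single decay [7]. Siegele and Campagne-Ibarcq placed a second oscillator between the data and the ancilla [8]. They found numerically that logical errors fall exponentially as the noise per gate is lowered. At a fixed flip probability their suppression saturates, and they left finite energy and photon loss open. Décultot, Gautier and Mirrahimi recently protected controlled translations with flag oscillators read out by heterodyne detection [9]. Their scheme uses two modes in total for first-order protection and three for all orders. Other approaches replace the two-level ancilla with different hardware [10–13].

In this paper, we prove that two modes and one noisy qubit can make the logical error exponentially small *without improving the qubit*. Its decay, heating and dephasing rates may take any finite values, and its preparation and readout errors any values below $1/2$. We use no direct gate between the oscillators, no squeezing operation and no homodyne or heterodyne detector. Table I compares this result with earlier ones. The result is asymptotic, and we do not claim an advantage at present experimental parameters.

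| Scheme | Modes | Oscillator operations besides (controlled) translations | Protection at fixed ancilla noise |
|---|---|---|---|
| Tesseract, $D_4$ [5] | 2 | none | $\propto1/\sqrt{\bar n}$, first order |
| Four-mode code [7] | 4 | none reported | one decay |
| Asymmetric preparation [8] | 2 | quadrature gate | saturates |
| Continuous-variable flags [9] | 2 or 3 | dispersive gates, heterodyne detection | first order or all orders, respectively |
| This work | 2 | none | $e^{-c\sqrt{\bar n}/\log\bar n}$, any noise strength |

*Table I. Protection of grid codes against the errors of a two-level ancilla.*

Our cycle is a form of Steane-type correction [1], and it borrows the central idea of Ref. [8]: only one stabilizer of the helper mode must be known reliably, since errors in the other can be outvoted. We add two ingredients. The reliable stabilizer is made very short, so that it can be measured many times before the ancilla flips once. The two-mode gate is replaced by the measurement of a joint stabilizer.

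We fix the notation in Sect. I and describe the noise model, the code and the cycle in Sect. II. We state and prove the lifetime bound in Sect. III and discuss its limits in Sect. IV. The appendices contain the supporting derivations.

## I. Preliminaries and Notation

We consider two modes with quadratures $\hat{\mathbf x}=(\hat q_1,\hat p_1,\hat q_2,\hat p_2)$ and $[\hat q_j,\hat p_k]=i\delta_{jk}$. As in Ref. [5], translations are measured in units of $l=\sqrt{2\pi}$. With the symplectic form $\omega(\mathbf e,\mathbf w)=e_1w_2-e_2w_1+e_3w_4-e_4w_3$, we define

$$
\hat\xi_{\mathbf w}=\frac{\omega(\hat{\mathbf x},\mathbf w)}{l},\qquad \hat T(\mathbf w)=e^{2\pi i\hat\xi_{\mathbf w}},\qquad \hat T(\mathbf e)^\dagger\hat\xi_{\mathbf w}\hat T(\mathbf e)=\hat\xi_{\mathbf w}+\omega(\mathbf e,\mathbf w). \tag{1}
$$

We use the vectors $\mathbf a=(0,\sqrt2,0,0)$, $\mathbf b=(-\sqrt2,0,0,0)$, $\mathbf f=(0,0,0,1)$ and $\mathbf g=(0,0,-1,0)$, for which

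$$
\hat\xi_{\mathbf a}=\frac{\hat q_1}{\sqrt\pi},\qquad \hat\xi_{\mathbf b}=\frac{\hat p_1}{\sqrt\pi},\qquad \hat\xi_{\mathbf f}=\frac{\hat q_2}{l},\qquad \hat\xi_{\mathbf g}=\frac{\hat p_2}{l}. \tag{2}
$$

They satisfy $\omega(\mathbf a,\mathbf b)=2$ and $\omega(\mathbf f,\mathbf g)=1$. We call the first mode the data and the second the helper.

The logical qubit is defined by the operators $\bar Z=(-1)^{\lfloor\hat\xi_{\mathbf a}\rceil}$ and $\bar X=(-1)^{\lfloor\hat\xi_{\mathbf b}\rceil}$, where $\lfloor\cdot\rceil$ is the nearest integer [14]. They anticommute, since the Fourier series of $\bar X$ contains only translations $\hat T(k\mathbf b/2)$ with $k$ odd, and each of these flips $\bar Z$.

To quantify errors, we entangle this qubit with a noiseless reference. Let $(-1)^{\mu_a}$ and $(-1)^{\mu_b}$ be the values of the reference operators $Z_{\rm ref}$ and $X_{\rm ref}$. Let $e_a$ and $e_b$ be the distances from $\xi_{\mathbf a}-\mu_a$ and $\xi_{\mathbf b}-\mu_b$ to $2\mathbb Z$. The logical infidelity then obeys

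$$
i\mathcal F=1-\Big\langle\frac{1+\bar ZZ_{\rm ref}}2\,\frac{1+\bar XX_{\rm ref}}2\Big\rangle\le\mathbb P(e_a\ge\tfrac12)+\mathbb P(e_b\ge\tfrac12). \tag{3}
$$

We write $\|x\|$ for the distance from $x$ to $\mathbb Z$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the ancilla parameters $\kappa,V$ defined below and on the constants in Eq. (11).

We repeatedly use Hoeffding's inequality [15] in the following form. Let $X_i$ be independent and centered, each either confined to an interval of length $2k_i$ or Gaussian with variance at most $k_i^2$. Then $\mathbb P(\sum X_i\ge x)\le\exp(-x^2/2\sum k_i^2)$.

## II. Error Correction with a Noisy Ancilla

### A. Measurement Rounds

A *round along* $\mathbf w$ uses a uniformly random sign $\varsigma$ and phase $\varphi$. We prepare the ancilla in $|+\rangle$, apply the controlled translation $\exp(i\pi\varsigma\hat\sigma_z\hat\xi_{\mathbf w})$, and measure $e^{i\varphi}\hat\sigma_++e^{-i\varphi}\hat\sigma_-$. From the outcome $y=\pm1$ we form the record $\zeta=ye^{i\varsigma\varphi}$.

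The gate lasts a time $\tau|\mathbf w|$, which is the timing model of Ref. [5]. During the gate, the ancilla decays, heats and dephases at rates $\gamma_\downarrow$, $\gamma_\uparrow$ and $\gamma_\phi$. It is prepared in $|-\rangle$ with probability $p_{\rm p}<1/2$, and its outcome is inverted with probability $p_{\rm m}<1/2$, independently in each round. Only two combinations of these parameters matter:

$$
\kappa=\tau\max(\gamma_\downarrow,\gamma_\uparrow),\qquad V=(1-2p_{\rm p})(1-2p_{\rm m})\,e^{-\tau(\gamma_\downarrow+\gamma_\uparrow+2\gamma_\phi)}. \tag{4}
$$

We allow any $\kappa<\infty$ and any $V>0$. All our rounds have $|\mathbf w|\le2$. Appendix A shows that they have two exact properties.

*Record*—The Kraus operators of a round are functions of $\hat\xi_{\mathbf w}$, and

$$
|\zeta|=1,\qquad \mathbb E[\zeta\mid\xi_{\mathbf w}]=\tfrac12V_{\mathbf w}e^{2\pi i\xi_{\mathbf w}},\qquad V_{\mathbf w}\ge V. \tag{5}
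$$

Repeated rounds therefore give an *estimate* $\tilde\theta=\arg(\sum\zeta)/2\pi$ of $\xi_{\mathbf w}$ modulo 1.

*Kick*—When the record is ignored, the round is a random translation $\hat T(\eta\mathbf w)$. The law of $\eta$ is symmetric and independent of the state, with

$$
|\eta|\le\tfrac12,\qquad \mathbb P(|\eta|\ne\tfrac12)\le\kappa|\mathbf w|. \tag{6}
$$

After every round, both modes undergo amplitude damping with loss probability $\gamma$. Unconditional translations are taken to be exact.

### B. A Code with One Short Stabilizer

For a large integer $L$, consider the lattice generated by

$$
\mathbf a+\mathbf u,\qquad \mathbf b+\mathbf u,\qquad \mathbf u=L\mathbf f,\qquad \mathbf v=\mathbf g/L. \tag{7}
$$

It describes a square qubit code together with a strongly rectangular qunaught state. Each of the three long generators has symplectic form 1 with the short generator $\mathbf v$.

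We obtain the syndrome of $\mathbf a$ by comparing measurements of $\mathbf u$ and $\mathbf a+\mathbf u$. However often the ancilla flips, the second measurement can only cause a translation $H(\mathbf a+\mathbf u)$ with $H\in\mathbb R$. By Eq. (1), this acts as

$$
\xi_{\mathbf b}\to\xi_{\mathbf b}+2H,\qquad \xi_{\mathbf v}\to\xi_{\mathbf v}+H. \tag{8}
$$

Measuring $\mathbf v$ just before and just after gives $H$ modulo 1, which determines the data error up to a stabilizer. A flip during the first of these two measurements spoils the value of $\mathbf u$, but it does not touch the data. Such a flip is also unlikely, even over many rounds, because $\mathbf v$ is short.

The price is that a round along $\mathbf u$ or $\mathbf a+\mathbf u$ would outlast the ancilla. We therefore measure $\mathbf u/L$ and $(\mathbf a+\mathbf u)/L$ to a precision of order $1/L$ and multiply the results by $L$. These translations do not commute with $\hat T(\mathbf v)$, so the helper stabilizers are recreated when needed, as in a dynamical code [16].

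### C. Correction Cycle

The cycle has one size parameter, an integer $M$. We set $r=1/256$ and

$$
J=\Big\lceil\log_2\frac{2M}r\Big\rceil,\quad K=2\Big\lceil\frac{320}{V^2}\Big\rceil,\quad L=\big\lceil32(1+\kappa)K(J+1)2^J\big\rceil,\quad N=\Big\lceil\frac{2^{16}L^2}{V^2}\Big\rceil. \tag{9}
$$

Thus $L$ is of order $M\log M$. We also set the envelope scales $R_{\mathbf a}=R_{\mathbf b}=R_{\mathbf f}=M$ and $R_{\mathbf g}=L^2$.

*Short block*—We measure $\mathbf v$ by multiscale phase estimation [17–19], placing most rounds at the coarse scales. For $j=0,\dots,J$, we perform $K2^{J-j}$ rounds along $2^j\mathbf v$ and obtain an estimate $\tilde\theta_j$. We set $\vartheta_0=\tilde\theta_0$, and let $\vartheta_j$ be the solution of $2^j\vartheta=\tilde\theta_j \pmod 1$ closest to $\vartheta_{j-1}$. The output is $\vartheta_J$. The total length of these rounds is

$$
\frac{K(J+1)2^J}{L}\le\frac1{32(1+\kappa)}. \tag{10}
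$$

*Trimming*—As in Ref. [2], we control the envelope with small controlled translations. To trim $\xi_{\mathbf w}$, we perform $R=R_{\mathbf w}$ rounds along $\mathbf w/4R$ and take the estimate $\tilde\theta$ in $[-\frac12,\frac12)$. We then translate along the conjugate vector so as to subtract from $\xi_{\mathbf w}$ the even integer nearest to $4R\tilde\theta$.

*Attempt*—One attempt at the syndrome of $\mathbf a$ has five steps.

1. Perform $N$ rounds along $\mathbf f$, with estimate $\theta_1$.
2. Perform a short block, with output $\theta_2$.
3. Perform $N$ rounds along $\mathbf f+\mathbf a/L$, with estimate $\theta_3$.
4. Perform a short block, with output $\theta_4$.
5. Trim $\xi_{\mathbf g}$.

The attempt returns $s=L(\theta_3-\theta_1)$ and $h=\theta_4-\theta_2$, both modulo 1. It contains at most $CL^2$ rounds.

*Cycle*—A half-cycle begins with $M$ attempts, which return $s_i$ and $h_i$. By any fixed rule, we choose $\tilde x\in[-\frac12,\frac12)$ such that $\|s_i-\tilde x\|\le10r$ for more than half of the attempts. If there is no such point, we set $\tilde x=0$. We also take $\tilde H\in[-\frac12,\frac12)$ equal to $\sum_ih_i$ modulo 1. We translate by $\tilde x\mathbf b/2-\tilde H\mathbf a$, which subtracts $\tilde x$ from $\xi_{\mathbf a}$ and $2\tilde H$ from $\xi_{\mathbf b}$. We then trim $\xi_{\mathbf a}$, $\xi_{\mathbf b}$ and $\xi_{\mathbf f}$.

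The second half-cycle is the same, with $(\mathbf a,\mathbf b)$ replaced by $(\mathbf b,-\mathbf a)$. A full cycle has $O(M^3\log^2M)$ rounds and involves no postselection.

## III. Logical Lifetime

### A. Main Result

We call an initial state *admissible* if, for $\mathbf w\in\{\mathbf a,\mathbf b,\mathbf f,\mathbf g\}$ and all $x\ge0$,

$$
\mathbb P(e_a>\tfrac14)+\mathbb P(e_b>\tfrac14)\le Ce^{-cM},\qquad \mathbb P(|\xi_{\mathbf w}|>x)\le Ce^{-cx^2/R_{\mathbf w}}. \tag{11}
$$

The usual finite-energy code words with envelope $e^{-\hat n_1/M}$ give such a state, with the helper in vacuum (Appendix D).

**Theorem.** *For every $\kappa<\infty$ and $V>0$, there are positive constants $c_0,c,C,M_0$ with the following property. Let $M\ge M_0$ and $\gamma\le c_0/L^4$, and start from an admissible state. After any number $N_c\le e^{cM}$ of cycles,*

$$
i\mathcal F\le Ce^{-cM}. \tag{12}
$$

*Between any two rounds of these cycles, the mean excitation numbers obey*

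$$
\langle\hat n_1\rangle\le CM,\qquad \langle\hat n_2\rangle\le CM^2\log^2M. \tag{13}
$$

The infidelity is thus exponentially small in the energy of the data mode, as is the intrinsic error of finite-energy code words [1]. With a total budget of $\bar n$ excitations, we can take $M$ of order $\sqrt{\bar n}/\log\bar n$. For $\gamma\le c/\bar n^2$, this gives

$$
i\mathcal F\le C\exp\big(-c\sqrt{\bar n}/\log\bar n\big). \tag{14}
$$

If instead a small $\gamma$ is given, the memory lasts at least $\exp[c\gamma^{-1/4}/\log(1/\gamma)]$ cycles. In each case the ancilla lifetime enters only through the constants.

We prove the theorem in the next three subsections.

### B. Exact Classical Description

It suffices to analyze the first half-cycle. Every round lies in one of the planes $\mathcal P={\rm span}(\mathbf a,\mathbf f)$ and $\mathcal Q={\rm span}(\mathbf b,\mathbf g)$, and $\omega$ vanishes on each plane. Records from $\mathcal P$ control only translations in $\mathcal Q$, and conversely.

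We define the *$\mathcal P$ process* on classical variables $(\xi_{\mathbf a},\xi_{\mathbf f},\mu_a)$, drawn from their joint distribution in the input state. It has four rules.

- A round in $\mathcal P$ emits a record obeying Eq. (5) and leaves the variables unchanged.
- A round in $\mathcal Q$ applies an independent kick obeying Eq. (6).
- A feedback translation in $\mathcal Q$ shifts the variables according to Eq. (1).
- Loss maps each $\xi$ to $\sqrt{1-\gamma}\,\xi+\nu$, where $\nu$ is an independent centered Gaussian of variance at most $\gamma$.

*At every step, this process gives the exact joint distribution of its three variables in the quantum state.* To see this, evolve a bounded function $F$ of the variables backward through the circuit. We claim that it remains a function of these variables and of the earlier $\mathcal P$ records only.

A feedback translation in $\mathcal P$ commutes with $F$, so no dependence on the $\mathcal Q$ records ever arises. Each round in $\mathcal Q$ can therefore be summed over its record, which turns it into a kick. The Kraus operators of a round in $\mathcal P$ commute with $F$, so that round averages $F$ over the law of its record. A feedback translation in $\mathcal Q$ shifts the arguments of $F$. Finally, loss mixes the two commuting quadratures with those of a vacuum environment, which gives the last rule. This proves the claim by induction.

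Exchanging the planes gives the *$\mathcal Q$ process* for $(\xi_{\mathbf b},\xi_{\mathbf g},\mu_b)$. Equation (3) involves the two processes separately, so we never need a joint law for them.

Appendix B proves two bounds on the estimates in these processes. Both hold conditionally on the past and on the trajectory of the measured variable. First, suppose that $\xi_{\mathbf w}$ stays within $\delta/2$ of $\theta$ during $n$ rounds along $\mathbf w$, with $\delta\le1/6$. Then

$$
\mathbb P(\|\tilde\theta-\theta\|>\delta)\le2e^{-nV^2\delta^2/2}. \tag{15}
$$

Second, suppose that $\xi_{\mathbf g}$ stays within 1 of its initial value during a short block. Then the distance $D$ between the output and the initial $\xi_{\mathbf v}$, taken modulo 1, satisfies

$$
\mathbb E\exp(2^JD)\le e^{1/2}. \tag{16}
$$

### C. Energy and Amplitude Damping

Appendix C shows that trimming maintains

$$
\mathbb P(|\xi_{\mathbf w}|>x)\le Ce^{-cx^2/R_{\mathbf w}}+CN_ce^{-cM} \tag{17}
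$$

at every step of the first $N_c$ cycles, and deduces Eq. (13). Here we use this bound to control the loss. We call a run of either process over one half-cycle *regular* if three conditions hold.

(i) Both quadratures satisfy $|\xi_{\mathbf w}|\le R_{\mathbf w}$ throughout.

(ii) Over any interval, loss changes the data variable by at most $r$. In the $\mathcal Q$ process, it also changes $\xi_{\mathbf g}$ by at most 1 over any interval within one attempt.

(iii) The kicks that the data variable receives from trimming its conjugate add up to at most $r$ in absolute value.

For small enough $c_0$, we have

$$
\mathbb P(\text{not regular})\le CN_ce^{-cM}. \tag{18}
$$

Indeed, condition (i) follows from Eq. (17) and a union bound over at most $CML^2$ steps.

For condition (ii), split each loss increment into a contraction of size at most $\gamma|\xi|$ and the noise $\nu$. Under (i), the contractions add up to at most

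$$
\begin{aligned}
C\gamma M^2L^2&\le r/2 &&\text{for the data variable, per half-cycle},\\
C\gamma ML^2&\le r/2L &&\text{for }\xi_{\mathbf f}\text{, per attempt},\\
C\gamma L^4&\le1/2 &&\text{for }\xi_{\mathbf g}\text{, per attempt}.
\end{aligned} \tag{19}
$$

The noise summed over any interval has variance at most $C\gamma ML^2\le C/M$. It exceeds $r/2$ in size with probability at most $2e^{-cM}$, and there are only polynomially many intervals.

Condition (iii) concerns $M$ independent symmetric kicks of size at most $1/4M$. It fails with probability at most $2e^{-8Mr^2}$.

### D. Ancilla Errors

*Measured quadrature*—We first show that a half-cycle reduces $e_a\le3/8$ to $e_a\le1/8$, except with probability $CN_ce^{-cM}$. In the $\mathcal P$ process, we call an attempt *faulty* if one of four events occurs.

1. The noise on $\xi_{\mathbf f}$, summed over some interval of the attempt, exceeds $r/2L$ in size.
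2. Some kick in step 2 has $|\eta|\ne1/2$.
3. In step 1, the measured variable stays within $2r/L$ of its initial value, but the estimate misses that value by more than $4r/L$.
4. The same happens in step 3.

Conditionally on the earlier attempts, each event has probability at most $1/32$. For the first, Kolmogorov's maximal inequality gives the bound $C\gamma L^4/r^2$, which is small enough for small $c_0$. The second follows from Eqs. (6) and (10). For the last two, Eq. (15) with $\delta=4r/L$ gives $2e^{-8}$. The probability that at least half of the attempts are faulty is therefore at most $2^M8^{-M/2}=2^{-M/2}$.

Now take an attempt that is not faulty in a regular run, and let $t_1$ and $t_3$ be the starting times of steps 1 and 3. By Eq. (19) and condition (ii), loss moves each of $\xi_{\mathbf f}$ and $\xi_{\mathbf a}/L$ by at most $r/L$. Both estimates are then accurate to $4r/L$. Since $L$ is an integer,

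$$
\big\|s-\xi_{\mathbf a}(t_3)-L[\xi_{\mathbf f}(t_3)-\xi_{\mathbf f}(t_1)]\big\|\le8r. \tag{20}
$$

Each kick in step 2 changes $L\xi_{\mathbf f}$ by $\pm2^j/2$. There is an even number of kicks at each level, so their sum is an integer. Loss changes $L\xi_{\mathbf f}$ by at most $r$. No kick affects $\xi_{\mathbf a}$ during the attempts, so $\xi_{\mathbf a}(t_3)$ is within $r$ of its value $x$ at the start of the half-cycle. Hence $\|s-x\|\le10r$.

If fewer than half of the attempts are faulty, $x$ modulo 1 is a valid choice for $\tilde x$. Two majorities share an attempt, so every valid choice obeys $\|\tilde x-x\|\le20r$.

Write $x=\mu_a+2k+e$ with $k\in\mathbb Z$ and $|e|\le3/8$. Since $3/8+20r<1/2$, we have $|\tilde x-e|\le20r$ as real numbers. Loss and the trimming kicks each add at most $r$, and the trimming feedback is an even integer. The half-cycle thus ends with $e_a\le22r<1/8$.

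*Conjugate quadrature*—We next show that the same half-cycle increases $e_b$ by at most $1/8$, except with probability $CN_ce^{-cM}$. This is the quadrature to which ancilla flips propagate, and the argument places no limit on their number.

In the $\mathcal Q$ process, the kicks of step 3 in attempt $i$ add up to a translation $H_i(\mathbf a+\mathbf u)$. No other kick in the attempt affects $\xi_{\mathbf b}$, and no other kick occurs between steps 2 and 4. In a regular run, Eq. (8) and condition (ii) give

$$
\|h_i-H_i\|\le D_i+D_i'+1/L, \tag{21}
$$

where $D_i$ and $D_i'$ are the errors of the two short blocks.

We redefine the error of a block to be zero whenever the hypothesis of Eq. (16) fails, which changes nothing in a regular run. Equation (16) then holds for every block, conditionally on its past. Iterating over the $2M$ blocks and applying Markov's inequality yields

$$
\mathbb P\Big[\sum_i(D_i+D_i')>r\Big]\le e^{M-2^Jr}\le e^{-M}. \tag{22}
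$$

Outside this event, and since $M/L\le r$, we have $\|\tilde H-\sum_iH_i\|\le2r$. The corrected shift $2\sum_iH_i-2\tilde H$ is then within $4r$ of an even integer. Including loss and trimming, $e_b$ grows by at most $6r<1/8$.

*Logical infidelity*—Over the two halves of a cycle, the bounds on the errors evolve as

$$
e_a:\ \tfrac14\to\tfrac18\to\tfrac14,\qquad e_b:\ \tfrac14\to\tfrac38\to\tfrac18. \tag{23}
$$

Each arrow fails with probability at most $CN_ce^{-cM}$. The sum $\mathbb P(e_a>\frac14)+\mathbb P(e_b>\frac14)$ therefore grows by at most $CN_ce^{-cM}$ per cycle. By Eqs. (3) and (11), $i\mathcal F\le CN_c^2e^{-cM}$ after $N_c$ cycles. Decreasing $c$ gives Eq. (12) and completes the proof. ∎

### E. Minimum Gate Time

Suppose now that a gate lasts $\tau|\mathbf w|+\tau_0$. The bound in Eq. (6) becomes $\kappa|\mathbf w|+p_0$, with $p_0=\tau_0\max(\gamma_\downarrow,\gamma_\uparrow)$, and we absorb the extra decoherence into $V$.

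The flip probability entered the proof only through the second type of faulty attempt. A short block has at most $2K2^J\le CM$ rounds, so that event has probability at most $1/16$ when $M\le c/p_0$. An attempt is then faulty with probability at most $5/32$, and the majority fails with probability at most $(5/8)^{M/2}$.

The theorem therefore holds for $M_0\le M\le c/p_0$. For small $p_0$ and $\gamma\le c_0/L^4$, the largest choice of $M$ gives

$$
i\mathcal F\le Ce^{-c/p_0}. \tag{24}
$$

This includes rounds of equal duration, $\tau=0$. Our cycle thus provably achieves the type of suppression seen numerically in Ref. [8], at finite energy, with photon loss, and without a quadrature gate.

## IV. Discussion and Conclusion

We have shown that the lifetime of a two-level ancilla need not limit that of a two-mode grid code. The first-order $1/\sqrt{\bar n}$ suppression of Ref. [5] is replaced by Eq. (14), which holds to all orders and at any ancilla noise strength. The mechanism is that one short stabilizer reveals every translation that the ancilla can propagate from a long one. Because it is short, it can be read with exponential confidence in a total interaction time below the ancilla flip time.

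The result has limits. The constants in Eq. (9) were chosen to keep the proof simple and are far too large for an experiment. Unlike the autonomous circuits of Ref. [5], the cycle needs ancilla readout and classical processing. Loss acts between rounds, and it must decrease polynomially as the code grows. We have also left out ancilla leakage and the rotations caused by a finite dispersive shift. The latter omission corresponds to the limit $\chi\to0$ used in the classical model of Ref. [5].

Two questions seem natural. The helper holds about the square of the energy of the data mode, and we do not know whether two modes can reach an error $e^{-c\bar n}$ in the total energy. It would also be useful to optimize the cycle at moderate $L$, and to learn at which oscillator lifetime it overtakes the tesseract code.

## Appendix A: Noisy Controlled Translations

In this appendix, we derive Eqs. (5) and (6). Let $t$ be the gate duration and $\hat G=\pi\varsigma\hat\xi_{\mathbf w}/t$, so that the Hamiltonian is $-\hat\sigma_z\hat G$. In the $\hat\sigma_z$ basis, the master equation reads

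$$
\begin{aligned}
\dot\rho_{\uparrow\uparrow}&=i[\hat G,\rho_{\uparrow\uparrow}]-\gamma_\downarrow\rho_{\uparrow\uparrow}+\gamma_\uparrow\rho_{\downarrow\downarrow},\\
\dot\rho_{\downarrow\downarrow}&=-i[\hat G,\rho_{\downarrow\downarrow}]+\gamma_\downarrow\rho_{\uparrow\uparrow}-\gamma_\uparrow\rho_{\downarrow\downarrow},\\
\dot\rho_{\uparrow\downarrow}&=i\{\hat G,\rho_{\uparrow\downarrow}\}-\Gamma\rho_{\uparrow\downarrow},
\end{aligned} \tag{A1}
$$

with $\Gamma=(\gamma_\downarrow+\gamma_\uparrow)/2+\gamma_\phi$.

The first two lines describe a Markov chain $z(t')=\pm1$, initially uniform, that drives a translation $\eta\mathbf w$ with

$$
\eta=\frac{\varsigma}{2t}\int_0^tz(t')\,dt'.
$$

The third line integrates directly. For an input state $\rho$, the unnormalized oscillator state given the outcome $y$ is

$$
\tfrac12\,\mathbb E_z\big[\hat T(\eta\mathbf w)\rho\hat T(\eta\mathbf w)^\dagger\big]+\frac{yV_{\mathbf w}}4\big[e^{-i\varphi}\hat T(\varsigma\mathbf w/2)\rho\hat T(\varsigma\mathbf w/2)+{\rm h.c.}\big]. \tag{A2}
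$$

Here $V_{\mathbf w}=(1-2p_{\rm p})(1-2p_{\rm m})e^{-\Gamma t}$, which is at least $V$ for $|\mathbf w|\le2$.

All operators in Eq. (A2) are functions of $\hat\xi_{\mathbf w}$, and the outcome $y$ has probability $[1+yV_{\mathbf w}\cos(2\pi\xi_{\mathbf w}-\varsigma\varphi)]/2$. Averaging $ye^{i\varsigma\varphi}$ gives Eq. (5).

Summing over $y$ removes the second term, and the random sign makes $\eta$ symmetric. We have $|\eta|=1/2$ unless $z$ jumps, which happens with probability at most $t\max(\gamma_\downarrow,\gamma_\uparrow)$. This gives Eq. (6). An ideal echo pulse only exchanges the two rates partway through the gate and leaves both conclusions intact.

## Appendix B: Phase Estimation

No feedback acts while an estimate or a short block is being acquired. The records are therefore independent once we condition on the trajectory.

*Single scale*—Let $\zeta'=e^{-2\pi i\theta}\zeta$, and define

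$$
Y_\pm=\sin(2\pi\delta)\,{\rm Re}\,\zeta'\pm\cos(2\pi\delta)\,{\rm Im}\,\zeta'\in[-1,1].
$$

By Eq. (5), the mean of $Y_\pm$ is $\frac12V_{\mathbf w}\sin2\pi[\delta\pm(\xi_{\mathbf w}-\theta)]$. The angle lies in $[\pi\delta,3\pi\delta]\subset[0,\pi/2]$, so this mean is at least $V\delta$. By Hoeffding's inequality, each of the two sums $\sum Y_\pm$ is nonpositive with probability at most $e^{-nV^2\delta^2/2}$. If both are positive, then $|\arg\sum\zeta'|<2\pi\delta$. This proves Eq. (15).

*Short block*—Let $\theta$ be the initial value of $\xi_{\mathbf v}$. We say that level $j$ fails if $\|\tilde\theta_j-2^j\theta\|>1/8$. The measured variable drifts by at most $2^J/L\le1/16$. Since $KV^2\ge640$, Eq. (15) bounds the failure probability by $2\exp(-5\cdot2^{J-j})$.

If levels $0,\dots,j$ succeed, then $\|\vartheta_j-\theta\|\le2^{-j}/8$. Indeed, one solution at level $j$ is this close to $\theta$. By induction, it lies within $3\cdot2^{-j}/8$ of $\vartheta_{j-1}$. The solutions are spaced by $2^{-j}$, so it is the one selected.

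In all cases $\|\vartheta_i-\vartheta_{i-1}\|\le2^{-i-1}$. Hence $D\le2^{1-j}$ if the first failure occurs at level $j$, and $D\le2^{-J}/8$ if there is none. Summing over $i=J-j$ gives

$$
\mathbb E\exp(2^JD)\le e^{1/8}+2\sum_{i\ge0}e^{-3\cdot2^i}<1.25<e^{1/2}, \tag{B1}
$$

which is Eq. (16).

## Appendix C: Control of the Envelope

Here we prove Eqs. (17) and (13). Fix one of the four quadratures $\xi=\xi_{\mathbf w}$ and write $R=R_{\mathbf w}$, so that $M\le R\le L^2$.

In each half-cycle, $\xi$ belongs to one of the two classical processes. We join these pieces into one trajectory. At each junction we keep $\xi$ and draw the other variables from their conditional law in the quantum state. By Sect. III B, the trajectory has the correct distribution of $\xi$ at every step. We call the feedback that ends a trimming of $\xi$ a *recentering*.

*Between recenterings*—Measuring time from the last recentering, we have

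$$
\xi(t)=\lambda_0\xi(0)+\sum_i\lambda_iX_i+B. \tag{C1}
$$

The damping factors $\lambda_i\in[0,1]$ are deterministic, the $X_i$ are the independent kicks and noises, and $|B|\le1$ accounts for the syndrome correction. The squared bounds on the kicks add up to at most $CR$:

- $\xi_{\mathbf g}$ receives $2N\le CL^2$ kicks of size at most $1/2$ from steps 1 and 3.
- $\xi_{\mathbf f}$ is kicked by $2M$ short blocks, each of total length at most 1.
- A data quadrature receives at most $MN$ kicks of size at most $1/L$ from step 3.
- Each trimming of the conjugate quadrature adds at most 1 to the sum, and there are at most $M$ of them.

The noise variances add up to at most $C\gamma ML^2\le C$. Hoeffding's inequality now gives

$$
\mathbb P\big(|\xi(t)|>|\xi(0)|+1+x\big)\le2e^{-cx^2/R}. \tag{C2}
$$

*Recentering*—Let $A_k$ be the event that $|\xi|\le R$ at all times before the $k$th recentering. On $A_k$, the contraction during the preceding $R$ trimming rounds is at most $\gamma R^2\le1/2$. The noise has variance at most $\gamma R\le c_0/L^2$. The drift during these rounds is thus at most 1, except with probability $Ce^{-cM}$.

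We apply Eq. (15) with $\delta=x/4R$ and $2\le x\le R/2$. The measured phase starts in $[-\frac14,\frac14]$, so an estimate accurate to $\delta$ does not wrap around. Allowing 1 for the drift and 1 for the rounding, the recentered value $\xi^+$ obeys

$$
\mathbb P\big(A_k,\ |\xi^+|>x+2\big)\le2e^{-V^2x^2/32R}+Ce^{-cM}. \tag{C3}
$$

For $x>R/2$ we use the bound at $R/2$, which is at most $Ce^{-cM}$. The constants do not depend on $k$.

Combining Eqs. (C2) and (C3), we obtain, up to the next recentering and for all $x\ge0$,

$$
\mathbb P\big(A_k,\ |\xi(t)|>x\big)\le Ce^{-cx^2/R}+Ce^{-cM}. \tag{C4}
$$

Before the first recentering, the same bound follows from Eq. (11), with $A_0$ the sure event. Taking $x=R$ and summing over the steps gives $\mathbb P(A_k\setminus A_{k+1})\le Ce^{-cM}$. There are at most $2MN_c$ recenterings, so every $A_k$ fails with probability at most $CN_ce^{-cM}$. Adding this to Eq. (C4) proves Eq. (17).

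*Mean energy*—Contraction never increases $|\xi|$. Every other increment has a fourth moment of at most $(CL^2)^4$, and there are at most $CN_cML^2$ of them. Minkowski's inequality gives $\langle\xi^4\rangle^{1/4}\le CN_cML^4$. By the Cauchy–Schwarz inequality,

$$
\langle\xi^2\rangle\le\int_0^R2x\,\mathbb P(|\xi|>x)\,dx+\sqrt{\langle\xi^4\rangle\,\mathbb P(|\xi|>R)}\le CR+CN_c^{5/2}e^{-cM}. \tag{C5}
$$

The last term is bounded when $N_c\le e^{c'M}$ with $c'$ small enough. Together with Eq. (2), this yields Eq. (13).

## Appendix D: Finite-Energy Code Words

We check Eq. (11) for the state proportional to $\sum_{\mu=0,1}e^{-\beta\hat n_1}|\bar\mu\rangle|\mu\rangle_{\rm ref}$, where $\beta=1/M$ and $|\bar\mu\rangle$ are the ideal square code words. Let $\epsilon=\tanh\beta$ and $\lambda={\rm sech}\,\beta$. Mehler's formula gives the wave functions in $\xi=\xi_{\mathbf a}$ in two equivalent forms:

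$$
\psi_\mu(\xi)\propto\sum_{k\in\mu+2\mathbb Z}e^{-\pi\epsilon k^2/2}\,e^{-\pi(\xi-\lambda k)^2/2\epsilon}=e^{-\pi\epsilon\xi^2/2}\sum_{k\in\mu+2\mathbb Z}e^{-\pi(k-\lambda\xi)^2/2\epsilon}. \tag{D1}
$$

All terms are positive, so the norm of the state is at least that of the $k=0$ term. In the first form, each peak with $|k|\le M$ is centered within $1/2M$ of $k$ and has variance of order $1/M$. The coefficients of the remaining peaks add up to at most $Ce^{-cM}$. The triangle inequality then gives $\mathbb P(e_a>\frac14)\le Ce^{-cM}$.

In the second form, the probability density is $e^{-\pi\epsilon\xi^2}$ times a function of period $2/\lambda$. Summing period by period gives $\mathbb P(|\xi|>x)\le Ce^{-cx^2/M}$.

The state is invariant under a Fourier transform of the data combined with a Hadamard gate on the reference, so both bounds also hold for $\xi_{\mathbf b}$. The vacuum of the helper satisfies the remaining two tail bounds.
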